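\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\operatorname{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
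\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[A parabolic recursion in every genus]{A parabolic recursion for factorizations of a Coxeter element in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading's recursion counts chains in the noncrossing partition lattice of a finite Coxeter group, or equivalently minimal factorizations of a Coxeter element, provided that one factor is a reflection.
We prove a parabolic recursion for factorizations that need not be minimal, with factors in arbitrary conjugacy classes, in any well-generated complex reflection group.
It applies to $k$ factors whenever their total length exceeds the minimum by at most $k-2$, and this range is sharp.
The proof is uniform.
As consequences, we exhibit Reading's recursion as the first term of an identity valid in all genera, and we give closed formulas for factorizations in which all factors but one are reflections.
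\end{abstract}

\maketitle

\section{Introduction}
The noncrossing partitions of Kreweras~\cite{Kreweras} have an analog $L_W$ for each finite Coxeter group $W$ \cite{BessisDual,BW}, and more generally for each well-generated complex reflection group~\cite{Bessis}.
A multichain in $L_W$ is the same thing as a factorization of a Coxeter element in which the absolute lengths of the factors add up to the rank $n$.
Write $\C_{\mathbf j}(W)$ for the number of these \emph{minimal} factorizations with lengths $\mathbf j=(j_1,\ldots,j_k)$.
This number does not depend on the order of the $j_i$.
For a finite irreducible Coxeter system $(W,S)$ with Coxeter number $h$, and for $\mathbf j$ summing to $n-1$, Reading \cite[Theorem~1.1]{Reading} proved that
\begin{equation}\label{reading}
\C_{(\mathbf j,1)}(W)=\frac h2\sum_{s\in S}\C_{\mathbf j}(W_{\br s}),
\end{equation}
where $W_{\br s}$ is generated by $S\setminus\{s\}$.
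The case of maximal chains goes back to Deligne (see~\cite{CD}).

Equation~\eqref{reading} requires that the factorizations be minimal, that some factor be a reflection, and that the group be real.
Our main result is a recursion with none of these requirements.

Let $W\subset GL(V)$ be a well-generated complex reflection group of rank $n$, possibly reducible.
An irreducible component $U$ of $W$ acts on a subspace $V_U$ of dimension $n_U$, and its Coxeter number $h_U$ is its largest degree.
A \emph{Coxeter element} $c$ is an element having, in each $V_U$, an $e^{2\pi i/h_U}$-eigenvector that lies on no reflecting hyperplane of $U$.
For $w\in W$, let $\ell(w)$ be the codimension of the fixed space $V^w$, let $\ell_U(w)$ be the corresponding codimension in $V_U$, and let $W_w$ be the pointwise stabilizer of $V^w$.
Then (see~\cite{LM})
\[L_W=\{u\in W:\ell(u)+\ell(u^{-1}c)=n\}.\]
Each $u\in L_W$ is a \emph{parabolic Coxeter element}, meaning a Coxeter element of $W_u$.

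Fix conjugacy classes $\cC_1,\ldots,\cC_k$ of $W$, and let $j_i$ be the value of $\ell$ on $\cC_i$.
For a parabolic Coxeter element $u$ and a set $B\subseteq[k]$, define
\[\delta_B(u)=\sum_{i\in B}j_i-\ell(u)\qquad\text{and}\qquad
N_B(u)=\sum_{(w_i)}\ \prod_U h_U^{\,n_U-\sum_{i\in B}\ell_U(w_i)}.\]
The sum is over tuples $(w_i)_{i\in B}$ with $w_i\in\cC_i\cap W_u$ whose product, in order, is $u$, and $U$ runs over the components of $W_u$.
We call $\delta=\delta_{[k]}(c)$ the \emph{excess}.
In the symmetric group, it is twice the genus of the associated branched cover.
For irreducible $W$, the number of factorizations $c=w_1\cdots w_k$ with $w_i\in\cC_i$ is $h^{\delta}N_{[k]}(c)$.

\begin{theorem}\label{main}
If $W$ is well-generated and $A\subseteq[k]$ has more than $\delta$ elements, then
\[N_{[k]}(c)=\sum_{\emptyset\ne B\subseteq A}\ \sum_{u\in L_W}(-1)^{|B|+\delta_B(u)+1}\,N_B(u)\,N_{[k]\setminus B}(u^{-1}c).\]
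\end{theorem}

When $\delta\le k-2$ we may choose $A\ne[k]$.
If no $\cC_i$ is trivial, the right side then involves only proper parabolic subgroups.
This range cannot be enlarged (Remark~\ref{sharp}).
For $\delta=0$ and $A=\{i\}$, the theorem just deletes the $i$th factor.
Its content lies in positive excess, where a partial product of the factors need not belong to $L_W$, or to any proper parabolic subgroup.

The explicit coefficient in~\eqref{reading} appears when all values of $\delta$ are considered together.
Let $T$ be the set of reflections of $W$, and put $h_t=h_U$ for a reflection $t\in U$.
Set $h(W)=\prod_Uh_U$ and $\rho(W)=\sum_{t\in T}1/h_t$.
For $w\in W$, define
\[\Gamma_W(w;z)=h(W)\,e^{-\rho(W)z}\sum_{r\ge0}\frac{z^r}{r!}\sum\frac1{h_{t_1}\cdots h_{t_r}},\]
where the inner sum is over $(t_1,\ldots,t_r)\in T^r$ such that $wt_1\cdots t_r$ is a Coxeter element of $W$.

\begin{theorem}\label{restriction}
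If $W$ is well-generated and $w$ lies in a parabolic subgroup $W'$ of rank $n-d$, then
\[\Gamma_W(w;z)=(1-e^{-z})^d\,\Gamma_{W'}(w;z).\]
\end{theorem}

For Coxeter groups, Theorem~\ref{restriction} gives
\begin{equation}\label{sinh}
\C_{\mathbf j}(W;z)=\sinh(z/2)\sum_{s\in S}\C_{\mathbf j}(W_{\br s};z).
\end{equation}
Here $\C_{\mathbf j}(W;z)$, defined in Section~\ref{applications}, counts multichains in the absolute order followed by any number of reflections leading to $c$.
The coefficient of $z$ in~\eqref{sinh} is Reading's recursion.

Minimal factorizations have been studied extensively since~\cite{Reading}.
Krattenthaler and M\"uller~\cite{KM} completed their enumeration by conjugacy class in Coxeter groups, type by type.
Chapuy and Douvropoulos~\cite{CD} solved~\eqref{reading} uniformly for maximal chains.
Douvropoulos and Josuat-Verg\`es~\cite{DJV} gave a uniform count of noncrossing partitions by parabolic type, which extends~\eqref{reading} to the deletion of a factor of any length from a minimal factorization in a real group.
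Douvropoulos's count of primitive factorizations~\cite{DouLL}, valid in all well-generated groups, is the coefficient of $z^d$ in Theorem~\ref{restriction}.

Less is known in positive excess.
The case $W'=\{1\}$ of Theorem~\ref{restriction} is the formula of Chapuy and Stump~\cite{CS}, proved uniformly in~\cite{DouEnum}.
(Remark~\ref{hecke} relates the real case of Theorem~\ref{restriction} to Hecke algebra characters.)
For arbitrary factors there are explicit formulas in the symmetric group~\cite{PS}.
Lewis and Morales~\cite{LM} treated the other well-generated groups case by case and found no uniform formula.
To our knowledge, Theorem~\ref{main} is the first uniform recursion for this problem, even among Coxeter groups.

We prove Theorem~\ref{main} in Section~\ref{proof} by viewing factorizations as branched covers of the line.
The vector field $\tau(1-\tau)\partial_\tau$ localizes the count to covers whose branch points have collided at $0$ and $1$.
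An obstruction section, of the kind used by Ekedahl, Lando, Shapiro and Vainshtein~\cite{ELSV}, discards the collisions that are not noncrossing partitions.
Section~\ref{applications} derives Theorem~\ref{restriction}, Equation~\eqref{sinh} and two closed formulas.
Section~\ref{solving} describes the solution of the recursion.

\section{Proof of the main theorem}\label{proof}
We assume from now on that $V^W=0$.
We first quote the facts about reflection groups that we need; see \cite{LT,OS,Springer} and \cite[Section~2]{Bessis}.
For nonreal groups, the well-generation in (i) and the degrees in (ii) were obtained in those sources from the classification.
We make no other use of it.

\begin{proposition}\label{facts}
Let $W$ be irreducible and well-generated.
\begin{enumerate}
\item[(i)] The stabilizer $W_\lambda$ of any $\lambda\in V$ is a well-generated reflection group.
The Coxeter elements of $W$ form one conjugacy class, with centralizers of order $h$.
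\item[(ii)] The basic invariants $f=(f_1,\ldots,f_n)$ have degrees $2\le d_1\le\cdots\le d_{n-1}<d_n=h$, and $\sum_j(d_j-1)=|T|$.
The equivariant polynomial maps $V\to V$ have a homogeneous basis $\xi_1,\ldots,\xi_n$ over the invariants, with $\deg\xi_j=h+1-d_j$.
\item[(iii)] The map $V/W_\lambda\to V/W$ is a local isomorphism at $\lambda$.
The vectors $\xi_j(\lambda)$ span the fixed space of $W_\lambda$, and $df_\lambda$ is injective on that space.
\item[(iv)] The determinant of $(df_i(\xi_j))$ is a nonzero multiple of the discriminant $\Delta_W=\prod_H\alpha_H^{|W_H|}$, where $H=\ker\alpha_H$ runs over the reflecting hyperplanes and $W_H$ is the pointwise stabilizer of $H$.
In particular, $\deg\Delta_W=nh$.
\end{enumerate}
\end{proposition}

For the moment, keep $W$ irreducible.
Choose a regular $e^{2\pi i/h}$-eigenvector $v$ of $c$.
Then $f_i(v)=0$ for $i<n$, and we scale so that $f(v)=\ee:=(0,\ldots,0,1)$.
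Write $(df_i(\xi_j))=M(f)$.
The $(i,j)$ entry has degree $h+d_i-d_j<2h$, so $M(y+\tau\ee)=M(y)+\tau M_1$, with $M_1$ depending only on $y_1,\ldots,y_{n-1}$.
The determinant of $M_1$ has degree zero and equals $\det M(\ee)\ne0$.
After changing the homogeneous basis $(\xi_j)$ by $M_1^{-1}$, we therefore have
\[M(y+\tau\ee)=M(y)+\tau.\]
The linear map $\xi_n$ is then $x\mapsto x/h$.
The equivariant map $\Theta=\sum_jM_{jn}(f)\,\xi_j$ has degree $h+1$ and satisfies $df(\Theta)=M^2\ee$.

For general $W$, make these choices in each component, and define
\[a(x,\tau)=\bigoplus_U\Bigl(d\Theta_U(x_U)+\frac{1-2\tau}{h_U}\Bigr)\in\operatorname{End}(V)\qquad(x\in V,\ \tau\in\CC).\]

A \emph{framed cover of type $u\in W$} is a branched $W$-cover $P\to\PP^1$, possibly disconnected, together with a sheet over the far end of the positive real axis whose monodromy around a large counterclockwise circle is $u$.
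Framed covers have no automorphisms.
Those branched over given points $\tau_1,\ldots,\tau_k\in\CC$ correspond, once loops are chosen, to factorizations $u=w_1\cdots w_k$.
Let $\tau$ be the coordinate on $\CC$, and let $P^\circ$ be the part of $P$ over $\CC$.
An equivariant regular map $x:P^\circ\to V$ has an expansion $\sum_\alpha\tau^\alpha v_\alpha$ at infinity on the chosen sheet, with $uv_\alpha=e^{2\pi i\alpha}v_\alpha$.
The terms with $\alpha>0$ form its \emph{principal part}.

Part (i) of the next lemma is essentially the description of local monodromy in \cite[Section~7]{Bessis}.

\begin{lemma}\label{line}
Let $P$ be a framed cover of type $c$, and let $x:P^\circ\to V$ be equivariant with principal part $\sum_U\tau^{1/h_U}v_U$.
Let $b\in P^\circ$ have local monodromy $u$, and put $\lambda=x(b)$.
\begin{enumerate}
\item[(i)] The element $u$ is a Coxeter element of $W_\lambda=W_u$.
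Taking one $b$ over each branch point in $\CC$, the numbers $\ell(u)$ sum to $n$.
\item[(ii)] Suppose that $\tau(b)$ and all finite branch points lie in $\{0,1\}$.
For each component $U$ of $W_\lambda$, the operator $a(\lambda,\tau(b))$ acts on $V_U$ as the scalar $(1-2\tau(b))/h_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $W$ is irreducible.
Each $f_i(x)$ is a polynomial in $\tau$, and its growth at infinity shows that $f(x)=y+\tau\ee$ for a constant $y$.
By Proposition~\ref{facts}(iii),
\[\ell(u)\le\rank W_\lambda=\dim\ker\bigl(M(y)+\tau(b)\bigr).\]
Sum over the points of $\CC$.
The right side gives at most $n$, and the left side gives at least $\ell(c)=n$.
So equality holds everywhere.
Thus $W_u=W_\lambda$, the matrix $-M(y)$ is diagonalizable with the branch points as eigenvalues, and $\Delta_W(x)$ vanishes to order exactly $\rank W_\lambda$ in $s=\tau-\tau(b)$.

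Near $\lambda$, the function $\Delta_W$ is a unit times $\prod\Delta_U$, taken over the components $U$ of $W_\lambda$.
The basic invariants of $U$, evaluated at $x_U$, are holomorphic in $s$ and vanish at $s=0$.
Let $\varphi$ be the one of degree $h_U$.
As a polynomial in these invariants, $\Delta_U$ has only monomials with more than $n_U$ factors, apart from $\varphi^{n_U}$.
Hence $\Delta_U(x_U)$ has order exactly $n_U$, and $\varphi(x_U)=\beta s+O(s^2)$ with $\beta\ne0$.
The invariants of the Puiseux series $s^{-1/h_U}x_U$ are bounded, so this series has a limit at $s=0$.
The limit has nonzero discriminant, and $u$ multiplies it by $e^{2\pi i/h_U}$.
This proves (i).

For (ii), put $\epsilon=1-2\tau(b)$ and $\xi=\Theta+\epsilon\xi_n$, so that $a(\lambda,\tau(b))=d\xi_\lambda$.
By Schur's lemma, this operator acts on $V_U$ as a scalar $\kappa$.
By equivariance, the $V_U$-component of $\xi$ vanishes wherever $x_U=0$.
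Along the curve it is therefore $\kappa x_U+o(|x_U|)$, and Euler's identity gives
\[d\varphi(\xi(x))=h_U\kappa\beta s+o(s).\]
On the other hand, $M_0=M(f(\lambda))$ is diagonalizable with eigenvalues in $\{0,-\epsilon\}$, so
\[df(\xi(x))=(M_0+s)(M_0+s+\epsilon)\ee=s(2M_0+\epsilon)\ee+s^2\ee.\]
Near $\lambda$, write $\varphi=\psi\circ f$ with $\psi$ holomorphic.
At $f(\lambda)$ we have $d\psi(\ee)=\beta$.
We also have $d\psi(M_0\ee)=d\varphi_\lambda(\lambda/h)=0$, because $\varphi$ vanishes on $\CC\lambda$.
Thus $d\varphi(\xi(x))=\epsilon\beta s+O(s^2)$, and $\kappa=\epsilon/h_U$.
\end{proof}

We now let the branch points move and collide.
Let $X_k$ be the Fulton--MacPherson space~\cite{FM} of $k$ points in $\CC$.
It is smooth, and it is projective over $\CC^k$.
It carries a family of nodal curves with $k$ distinct marked points.
Each curve consists of a \emph{main component} $\PP^1$, with trees of rational curves (\emph{bubbles}) attached where points have collided.

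Fix $\nu=|W|$, and use this same $\nu$ for all subgroups of $W$.
The space of distinct points $(\tau_1,\ldots,\tau_k)$ has a finite unramified cover that records two things: a framed cover of type $u$ with local monodromies in $\cC_1,\ldots,\cC_k$, and a $\nu$th root of each difference $\tau_i-\tau_j$ with $i<j$.
Let $\cM_{[k]}(W,u)$ be the normalization of $X_k$ in this cover, and let $\pi$ be its projective map to $\CC^k$.
Define $\cM_B(W',u)$ in the same way for a subset $B$ and a subgroup $W'$, using the sets $\cC_i\cap W'$.

The following lemma is the usual construction of admissible covers~\cite{HM}.
The roots of the differences are there only so that we can avoid stacks.

\begin{lemma}\label{family}
The variety $\cM=\cM_{[k]}(W,u)$ is smooth.
The framed covers extend to a flat family $\cP\to\cM$ of nodal curves with $W$-action, whose quotient is the pullback of the family on $X_k$.
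\end{lemma}
\begin{proof}
At a boundary point, $X_k$ has local coordinates that include one parameter $\eta_B$ for each node.
Here $B$ is the set of marked points that the node separates from $\infty$, and the node has equation $s_1s_2=\eta_B$.
Up to a unit, $\tau_i-\tau_j$ is the product of the $\eta_B$ with $i,j\in B$.
Conversely, each $\eta_B$ is, up to a unit, one such difference or a quotient of two.
So extracting roots of the differences amounts, locally on each sheet, to setting $\eta_B=\theta_B^\nu$.
The result is smooth.
A loop around $\eta_B=0$ conjugates the monodromies indexed by $B$ by their product, so a loop around $\theta_B=0$ acts trivially on framed covers.
Hence $\cM$ is \'etale over this smooth variety.

Define $\cP$ by normalizing the pulled-back family of curves in the family of framed covers.
Because of the framing, $\cP$ is generically unramified along the main components of the boundary fibers.
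Crossing the node $s_1s_2=\theta_B^\nu$ changes the monodromy around $\theta_B=0$ by a $\nu$th power, so the same holds along the bubbles.
Above the node, $\cP$ is then a union of copies of $s_1^{1/r}s_2^{1/r}=\theta_B^{\nu/r}$, where $r$ is the order of the monodromy around the vanishing cycle.
Elsewhere $\cP$ is smooth over $\cM$.
\end{proof}

From now on $\cM=\cM_{[k]}(W,c)$, and $\cP^\circ$ is the part of $\cP$ over $\CC$.
Fulton--MacPherson spaces are functorial for open embeddings of Riemann surfaces, and a change of coordinate multiplies $\tau_i-\tau_j$ by a unit.
So the construction is local on $\CC$ and independent of the coordinate.
This has two consequences.

First, a polynomial vector field on $\CC$ induces compatible vector fields on $\CC^k$, $\cM$ and $\cP^\circ$, commuting with $W$.
The field $\tau\partial_\tau$ integrates to an action on $\cM$ and $\cP$ of a torus $\mathbb T$, which is a finite cover of the scaling group $\CC^*$.

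Second, let $p\in\{0,1\}^k$, let $B=\{i:p_i=1\}$, and let $B'=[k]\setminus B$.
Use the coordinate $(1-\tau)/\tau$ on a small disc around $1$, and $\tau/(1-\tau)$ on a small disc around $0$.
Cutting covers along the two boundary circles identifies an analytic neighborhood of $\pi^{-1}(p)$ with $\nu^{|B||B'|}$ copies of a neighborhood of the fiber over the origin in
\begin{equation}\label{product}
\bigsqcup_{uu'=c}\cM_B(W,u)\times\cM_{B'}(W,u').
\end{equation}
The parts of $\cP$ over the two discs are pulled back from the two factors.
In these coordinates, $\tau(1-\tau)\partial_\tau$ is the negative of the scaling field on the first factor, and is the scaling field on the second.

Let $\cE$ and $\cE'$ be the sheaves $(R^1\cO_{\cP}\otimes V)^W$ and $(R^1\cO_{\cP}\otimes V^*)^W$ on $\cM$, where $R^1$ denotes the first higher direct image.
The corresponding groups $H^0$ vanish on every fiber, because $c$ fixes no nonzero vector.
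So $\cE$ and $\cE'$ are vector bundles and commute with base change.
They split as $\bigoplus\cE_U$ and $\bigoplus\cE'_U$.
If $w$ has eigenvalues $e^{2\pi i\alpha}$ with $0\le\alpha<1$, let $\age(w)$ be the sum of the $\alpha$.
For a smooth cover, the equivariant maps to $V$ form a bundle on $\PP^1$ of rank $n$ and degree $-\sum_i\age(w_i)-\age(c^{-1})$.
Riemann--Roch, for $V$ and for $V^*$, gives
\begin{equation}\label{ranks}
\rank\cE=\sum_i\age(w_i)-\age(c),\qquad\rank\cE'=\sum_i\age(w_i^{-1})-\age(c^{-1}).
\end{equation}
These ranks add up to $\delta$.
Likewise $\cE_U\oplus\cE'_U$ has rank $\delta_U:=\sum_i\ell_U(w_i)-n_U$.

Define $\cQ$ and $\cQ'$ in the same way as $\cE$ and $\cE'$, with $\cP^\circ$ in place of $\cP$.
The proper map $\cP^\circ\to\CC\times\cM$ contracts only curves lying over bubbles.
So $\cQ$ and $\cQ'$ are pushed forward from coherent sheaves supported on the graphs $\tau=\tau_i$.
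They depend only on the part of $\cP$ near these graphs, and all polynomial vector fields on $\CC$ act on them.

If $\Pi$ is the vector space of possible principal parts, there is an exact sequence
\begin{equation}\label{sequence}
0\to(R^0\cO_{\cP^\circ}\otimes V)^W\to\Pi\otimes\cO_{\cM}\to\cE\to\cQ\to0.
\end{equation}
The same sequence exists after any base change, and there is a similar one for $V^*$.
Let $\sigma$ be the section of $\cE$ that is the image of $\sum_U\tau^{1/h_U}v_U$.
Let $Z\subseteq\cM$ be its zero scheme, with ideal $I$.
Over $Z$ there is a unique equivariant map $x:\cP^\circ|_Z\to V$ with this principal part.
By uniqueness, $x_U$ is homogeneous of degree $1/h_U$ under scaling.

\begin{lemma}\label{fitting}
The maps $\cE\to\cQ$ and $\cE'\to\cQ'$ are isomorphisms over the scheme $Z$.
If $r=\rank\cE$, then $I$ is the Fitting ideal $\operatorname{Fitt}_{r-1}(\cQ)$.
In particular, $I$ is stable under all polynomial vector fields on $\CC$.
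\end{lemma}
\begin{proof}
Work with one component of $W$ at a time.
Over $Z$ we have equivariant maps $\tau^m\xi_j(x)$ to $V$ and $\tau^mdf_j(x)$ to $V^*$, for all $m\ge0$.
Their leading terms are
\[\tau^{m+(h+1-d_j)/h}\,\xi_j(v)\qquad\text{and}\qquad\tau^{m+(d_j-1)/h}\,df_j(v).\]
Since $v$ is regular, the $\xi_j(v)$ and the $df_j(v)$ are bases of eigenvectors for $c$.
The exponents for $m=0$ lie strictly between $0$ and $1$.
So these leading terms form bases of the two spaces of principal parts.
By triangularity, every principal part is realized over $Z$, which proves the first assertion.

Now $\operatorname{Fitt}_{r-1}(\cQ)$ is generated by the matrix entries of $\Pi\otimes\cO_{\cM}\to\cE$.
These entries include the coordinates of $\sigma$, and we have just shown that they all lie in~$I$.
\end{proof}

The case of excess zero recovers a known fact, in the form in which we need it.

\begin{lemma}\label{minimal}
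If $u\in L_W$ and $u'=u^{-1}c$, then $u$ and $u'$ are parabolic Coxeter elements.
Moreover $\age(u)+\age(u')=\age(c)$ and $\rho(W_u)+\rho(W_{u'})=\rho(W)$.
\end{lemma}
\begin{proof}
For the factorization $c=uu'$, both ranks in~\eqref{ranks} are zero.
Thus $\sigma=0$, and Lemma~\ref{line}(i) applies.
The two equalities follow from~\eqref{ranks}, since $\rho(W)=\age(c^{-1})$.
Indeed, in the irreducible case the eigenvectors $df_j(v)$ show that $\age(c^{-1})=\sum_j(d_j-1)/h=|T|/h$.
\end{proof}

We next introduce the local invariants that will be compared.
Let $R=\CC[\tau_1,\ldots,\tau_k]$, and consider a vector field on $\CC^k$ that vanishes at $p$.
Let $G$ be a finitely generated $R$-module with an operator $\nabla$ satisfying the Leibniz rule for this field.
Put
\[\phi_p(G)=\sum_j(-1)^j\tr\bigl(e^{-z\nabla}\mid\Tor_j^R(G,\CC_p)\bigr)\in\CC[[z]].\]
For a coherent sheaf $\cG$ on $\cM$ with such an operator, put $\phi_p(\cG)=\sum_i(-1)^i\phi_p(H^i(\cM,\cG))$.
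This is additive in exact sequences.
The two spectral sequences of the Koszul complex on the $\tau_i-p_i$ give
\begin{equation}\label{local}
\phi_p(\cG)=\sum_{i,j}(-1)^{i+j}\tr\bigl(e^{-z\nabla}\mid H^i(\pi^{-1}(p),\Tor_j^R(\cG,\CC_p))\bigr).
\end{equation}
Hence $\phi_p(\cG)$ depends only on an analytic neighborhood of the compact fiber $\pi^{-1}(p)$, and it is multiplicative for external products.

The next lemma is an algebraic form of Bott's residue formula~\cite{Bott}.
Our use of it is modeled on Givental's polynomiality argument~\cite{Givental}.

\begin{lemma}\label{polynomial}
Let $G$ be a finitely generated $\mathbb Q$-graded $R$-module, with $\deg\tau_i=1$ and grading operator $E$.
Let $D$ be an operator of degree $1$ satisfying the Leibniz rule for $\sum_i\tau_i^2\partial_{\tau_i}$, and let $\nabla=E-D$.
Then the coefficient of $z^m$ in $\phi_p(G)$, as a function of $p\in\{0,1\}^k$, is a polynomial of degree at most $m$.
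\end{lemma}
\begin{proof}
We can lift $D$ to a graded free module mapping onto $G$, by lifting its values on a homogeneous basis.
The kernel is stable under the lift.
By the syzygy theorem and additivity, we may therefore assume that $G$ is free.
In a homogeneous basis with degrees $g_1,g_2,\ldots$, the matrix $D(\tau)$ of $D$ has $(i,j)$ entry homogeneous of degree $g_j-g_i+1$.
On the fiber at $p$, the operator $\nabla$ has matrix $\operatorname{diag}(g_i)-D(p)$.
In the trace of its $m$th power, a cyclic product containing $l$ entries of $D(p)$ has degree $l\le m$ in $p$.
\end{proof}

To evaluate $\phi_p$ we use the following form of Mumford's relation \cite[Proposition~3.2]{BGP}.
For disconnected covers, we apply it to the component containing the chosen sheet, and to the stabilizer of that component.

\begin{theorem}\label{mumford}
{\rm(Mumford; Bryan, Graber and Pandharipande)}
Let a finite group act on a flat family of nodal curves over a smooth projective base, and fix an irreducible representation of the group.
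The direct sum of the corresponding isotypic parts of $R^1\cO$ and $R^0\omega$ has total Chern class $1$ in rational cohomology.
\end{theorem}

Let $E$ be the generator of the scaling action, shifted by $-1/h_U$ on $\cE_U$ and by $+1/h_U$ on $\cE'_U$.
With this shift, $E\sigma=0$.
Write $\Lambda_{-1}=\sum_i(-1)^i\Lambda^i$.

\begin{lemma}\label{leading}
For $\nabla=E$,
\[\phi_0\bigl(\Lambda_{-1}(\cE^\vee\oplus\cE')\bigr)=\nu^{\binom k2}N_{[k]}(c)\,z^\delta+O(z^{\delta+1}).\]
\end{lemma}
\begin{proof}
Scaling fixes the fiber of $X_k$ over the origin pointwise.
So the reduced fiber $F$ of $\cM$ over the origin is the fixed locus of $\mathbb T$, and it is smooth and projective.
For a graded module, $\phi_0$ is $(1-e^{-z})^k$ times the Hilbert series in $e^{-z}$.
For an equivariant bundle $\cG$, the localization theorem~\cite{Thomason} and Riemann--Roch therefore give
\[\phi_0(\cG)=\int_F\ch(\cG)\cdot\frac{(1-e^{-z})^k\operatorname{td}(F)}{\ch(\Lambda_{-1}\mathcal N^\vee)},\]
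where $\mathcal N$ is the normal bundle and $\ch$ is the equivariant Chern character.
Give $z$ and all Chern roots degree $1$.
The fraction begins in degree $k-\rank\mathcal N=\dim F$.
Taking $\cG=\cO_{\cM}$ and $z=0$ shows that its leading term integrates to the degree of $\pi$.
That degree is $\nu^{\binom k2}$ times the number of factorizations.

Over a point of $F$, the connected group $\mathbb T$ acts trivially on the singular cohomology $H^1$ of the nodal curve, and hence on its quotient $H^1(\cO)$.
So $E$ has weight $1/h_U$ on both $\cE_U^\vee|_F$ and $\cE'_U|_F$.
By Serre duality and Theorem~\ref{mumford}, the direct sum of these two bundles has total Chern class $1$.
Therefore $\ch\Lambda_{-1}(\cE^\vee\oplus\cE')$ has leading term $\prod_U(z/h_U)^{\delta_U}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\delta<0$ then every term vanishes, so assume $\delta\ge0$.
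We construct a virtual sheaf to which Lemma~\ref{polynomial} applies, and then compute its invariants $\phi_p$.

By Lemma~\ref{fitting}, the fields $\tau\partial_\tau$ and $\tau^2\partial_\tau$ act on $I^l/I^{l+1}$, on $\cE|_Z=\cQ|_Z$, and on $\cE'|_Z=\cQ'|_Z$.
The first gives the grading $E$, shifted as above on the two bundles.
The function
\[\bigoplus_U\Bigl(\frac{2\tau}{h_U}-d\Theta_U(x_U)\Bigr):\ \cP^\circ|_Z\to\operatorname{End}(V)\]
is equivariant and homogeneous of degree $1$.
It acts on $\cQ|_Z$ by multiplication, and its transpose acts on $\cQ'|_Z$.
Let $D$ be the action of $\tau^2\partial_\tau$, modified by subtracting this function on $\cE|_Z$ and by adding its transpose on $\cE'|_Z$.
Then $D$ has degree $1$.
The operator $\nabla=E-D$ is the natural action of $\tau(1-\tau)\partial_\tau$, modified by $-a(x,\tau)$ on $\cE|_Z$ and by the transpose of $a(x,\tau)$ on $\cE'|_Z$.

For a large integer $m$, define a virtual sheaf on $Z$ by
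\[\cK=\sum_{i+l<m}(-1)^i\,\Lambda^i\cE^\vee\otimes I^l/I^{l+1}\otimes\Lambda_{-1}\cE'.\]
Its terms carry the operators $E$ and $D$.
Since $\pi$ is projective, Lemma~\ref{polynomial} applies to their cohomology.
Let $p$, $B$ and $B'$ be as in~\eqref{product}.
We claim that
\begin{equation}\label{claim}
\phi_p(\cK)=\nu^{\binom k2}z^\delta\sum_{u\in L_W}(-1)^{\delta_B(u)}N_B(u)\,N_{B'}(u^{-1}c)+O(z^{\delta+1}).
\end{equation}

Consider a point of $Z\cap\pi^{-1}(p)$ in the part of~\eqref{product} indexed by $(u,u')$.
Apply Lemma~\ref{line}(i) to the cover of the main component.
It shows that $u\in L_W$, and that the value $\lambda$ of $x$ at the chosen point above $1$ has stabilizer $W_u$.
The map $x$ is constant on the connected component of the fiber $\tau=1$ through that point.
The stabilizer of this component is generated by the monodromies $w_i$, $i\in B$, of a nearby smooth cover.
So these $w_i$ lie in $W_u$.
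The same argument applies above $0$.
Consequently, the only parts of~\eqref{product} that contribute to $\phi_p(\cK)$ are the open and closed pieces
\begin{equation}\label{piece}
\cM_B(W_u,u)\times\cM_{B'}(W_{u'},u'),\qquad u\in L_W,\quad u'=u^{-1}c.
\end{equation}

Fix a connected component of such a piece.
By Lemma~\ref{minimal}, all our constructions apply to each of its two factors.
Let $\cF$ and $\cF'$ be the direct sums of the two resulting bundles $\cE$ and of the two bundles $\cE'$, and let $\tilde\sigma$ be the sum of the two sections.
Near the fiber, $\cQ$ is the direct sum of the corresponding sheaves for the two factors, and so is $\cQ'$.
(The trivial summands $V^u$ and $V^{u'}$ contribute nothing, because the quotient curves have genus zero.)
By~\eqref{ranks} and Lemma~\ref{minimal}, $\rank\cF=\rank\cE$.
We may thus compute the Fitting ideal of Lemma~\ref{fitting} from the presentation of $\cQ$ as a quotient of $\cF$.
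That lemma, applied to the factors, shows that $Z$ is also the zero scheme of $\tilde\sigma$, and that
\[\cE|_Z=\cF|_Z,\qquad\cE'|_Z=\cF'|_Z.\]

The bundles $\cF$ and $\cF'$ carry an operator $\tilde\nabla$, given by $-E$ on the first factor and $E$ on the second.
It is the natural action of $\tau(1-\tau)\partial_\tau$, modified in the same way as $\nabla$, but with $a(x,\tau)$ replaced by the scalar $-1/h_U$ for a component $U$ of $W_u$, and by $1/h_U$ for a component of $W_{u'}$.
At a closed point of $Z\cap\pi^{-1}(p)$, the group $H^1(P^\circ,\cO)$ equals $H^1$ of the union of the compact components of $P^\circ$, because the other components are affine.
On that union, $x$ and $\tau$ are locally constant.
Lemma~\ref{line}(ii) therefore says that $\nabla$ and $\tilde\nabla$ agree on the restrictions of our bundles to the reduced fiber of $Z$ over $p$.
Now filter the Tor sheaves in~\eqref{local} by powers of the nilradical of that fiber, which is stable under derivations.
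The two operators agree on the successive quotients.
Hence we may use $\cF$, $\cF'$ and $\tilde\nabla$ to compute the contribution of the piece.

We have $\tilde\nabla\tilde\sigma=0$, and for large $m$ contraction with $\tilde\sigma$ gives an exact complex
\[\cdots\to\Lambda^2\cF^\vee\otimes I^{m-2}\to\cF^\vee\otimes I^{m-1}\to I^m\to0.\]
Indeed, this is the degree $m$ part of the Koszul complex of the Rees algebra $\bigoplus I^l$, whose homology is finitely generated and is killed by all elements of positive degree.
By additivity, $\cK$ makes the same contribution as $\Lambda_{-1}(\cF^\vee\oplus\cF')$.
This is an external product.
Apply Lemma~\ref{leading} to each factor, with $-z$ in place of $z$ on the first.
The piece~\eqref{piece} contributes
\[\nu^{\binom{|B|}2+\binom{|B'|}2}N_B(u)\,N_{B'}(u')\,(-z)^{\delta_B(u)}z^{\delta_{B'}(u')}+O(z^{\delta+1}).\]
There are $\nu^{|B||B'|}$ copies of it, and $\delta_B(u)+\delta_{B'}(u')=\delta$.
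This proves~\eqref{claim}.

By Lemma~\ref{polynomial}, the sum in~\eqref{claim} is a polynomial of degree at most $\delta$ in $p$.
Its alternating sum over any face of the cube of dimension greater than $\delta$ is therefore zero.
In particular,
\begin{equation}\label{symmetric}
\sum_{B\subseteq A}\ \sum_{u\in L_W}(-1)^{|B|+\delta_B(u)}N_B(u)\,N_{[k]\setminus B}(u^{-1}c)=0.
\end{equation}
The term $B=\emptyset$ is $N_{[k]}(c)$.
\end{proof}

\begin{remark}\label{sharp}
The condition $|A|>\delta$ cannot be weakened to $|A|\ge\delta$, in any nontrivial group and for any even excess.
Let $k$ be odd, let $\cC_1$ be the class of $c$, and let the other classes be those of $t,t^{-1},\ldots,t,t^{-1}$ for a reflection $t$.
Then $\delta=k-1$ and $N_{[k]}(c)>0$.
No proper parabolic subgroup meets $\cC_1$, so for $A=\{2,\ldots,k\}$ the right side of Theorem~\ref{main} is zero.
For the same reason, no recursion that distributes the factors among proper parabolic subgroups can cover the case $\delta=k-1$.
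\end{remark}

\begin{example}
We factor a $5$-cycle into two $3$-cycles followed by two transpositions, so that $k=4$ and $\delta=2$.
Take $A=\{2,3,4\}$.
The sets $B=\{3\}$ and $B=\{4\}$ each contribute $5\cdot2+5\cdot\frac19$, from the coatoms of types $A_3$ and $A_2\times A_1$.
The set $\{3,4\}$ contributes $-\frac{25}9$, the sets $\{2\}$ and $\{2,3,4\}$ each contribute $\frac{10}3$, and the others contribute nothing.
The total is $25$, so there are $5^2\cdot25=625$ factorizations.
The Frobenius character formula gives the same number.
\end{example}

\section{Applications of the main theorem}\label{applications}
By linearity, Theorem~\ref{main} also holds when each $\cC_i$ is a union of classes on which $\ell$ is constant, such as $T$.
We use it in the algebra of conjugation-invariant functions on the parabolic Coxeter elements of $W$, with product
\[(F*G)(u)=\sum_{\substack{u=u_1u_2\\ \ell(u)=\ell(u_1)+\ell(u_2)}}F(u_1)\,G(u_2).\]
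In such a factorization $V^u=V^{u_1}\cap V^{u_2}$, so $u_1$ and $u_2$ lie in $W_u$.
They are parabolic Coxeter elements by Lemma~\ref{minimal}.
The product is associative, and it is commutative because $u_1u_2=u_2(u_2^{-1}u_1u_2)$.

\subsection*{Restriction to parabolic subgroups}
We begin by deleting reflection factors.

\begin{proof}[Proof of Theorem~\ref{restriction}]
Since $W_w\subseteq W'$, it is enough to treat the case $W'=W_w$.
For a conjugation-invariant set $\cC$ on which $\ell=j$, put
\[G_{\cC}(u)=\sum_{r\ge0}N_{[r+1]}(u)\,\frac{z^r}{r!},\]
where the first factor is taken from $\cC$ and the other $r$ from $T$.
Let $K_{\cC}$ agree with $G_{\cC}$ on elements of length $j$ and vanish elsewhere.
Write $G=G_{\{1\}}$ and $\overline G(u)=(-1)^{\ell(u)}G(u)$.

Suppose $\ell(u)>j$.
Then the excess $j+r-\ell(u)$ is less than $r$, so~\eqref{symmetric} holds in $W_u$ with $A$ indexing the $r$ reflections.
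It says that $(\overline G*G_{\cC})(u)=0$.
Since $G_{\cC}$ vanishes on elements of length less than $j$, we obtain $\overline G*G_{\cC}=K_{\cC}$.
The case $\cC=\{1\}$ shows that $\overline G$ is the inverse of $G$.
Hence
\begin{equation}\label{factor}
G_{\cC}=K_{\cC}*G.
\end{equation}

Let $g$ agree with $G$ on elements of length one and vanish elsewhere.
For $\cC=T$, Equation~\eqref{factor} reads $dG/dz=(dg/dz)*G$.
At $z=0$, the function $G$ is the identity of the algebra and $g$ is zero, so $G=\exp(g)$.
If $\ell(t)=1$ and $W_t$ has order $m$, then $t$ has $((m-1)^r-(-1)^r)/m$ factorizations into $r$ reflections of $W_t$, each of weight $m^{1-r}$.
Thus
\[g(t)=e^{(m-1)z/m}-e^{-z/m}=e^{\rho(W_t)z}(1-e^{-z}).\]
By the additivity of $\rho$ in Lemma~\ref{minimal}, each $G(u)$ is a constant multiple of $e^{\rho(W_u)z}(1-e^{-z})^{\ell(u)}$.

Now let $\cC$ be the class of $w$, and let $c'$ be a Coxeter element of $W'$.
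If $K_{\cC}(u)\ne0$, then $W_u$ is conjugate to $W'$, so $u$ is conjugate to $c'$.
Evaluating~\eqref{factor} at $c$ shows that $e^{-\rho(W)z}G_{\cC}(c)$ is a constant multiple of
\[(1-e^{-z})^d\,e^{-\rho(W')z}G_{\cC}(c').\]
Up to positive constants, $e^{-\rho(W)z}G_{\cC}(c)$ is $\Gamma_W(w;z)$ and $e^{-\rho(W')z}G_{\cC}(c')$ is $\Gamma_{W'}(w;z)$.
For the second statement, note that $\cC\cap W'$ is a single orbit of the normalizer of $W'$, which preserves $\Gamma_{W'}$.
So the theorem holds up to a constant factor.

To find the constant, let $\omega_\chi$ be the scalar by which $\sum_{t\in T}(1-t)/h_t$ acts in the irreducible representation with character $\chi$.
Orthogonality of characters gives
\begin{equation}\label{characters}
\Gamma_W(w;z)=\sum_\chi\chi(c^{-1})\,\chi(w)\,e^{-z\omega_\chi}.
\end{equation}
Since $T$ is closed under inversion and generates $W$, the scalar $\omega_\chi$ is real and positive unless $\chi$ is trivial.
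So $\Gamma_W$ and $\Gamma_{W'}$ both tend to $1$ as $z\to+\infty$, and the constant is $1$.
\end{proof}

\begin{remark}\label{hecke}
Up to normalization, the coefficients $\chi(c^{-1})e^{-z\omega_\chi}$ in~\eqref{characters} are values of Hecke algebra characters at a Coxeter element.
This is the idea behind~\cite{DouEnum}.
For real $W$, Theorem~\ref{restriction} thus corresponds to a formula for induced characters at a Coxeter element, which can be computed from minimal coset representatives; compare \cite[Sections~9.1 and~9.2]{GP}.
That route depends on the Coxeter length function, and it does not address Theorem~\ref{main}.
\end{remark}

\subsection*{Chains}
Let $(W,S)$ be a finite Coxeter system.
For any sequence $\mathbf j=(j_1,\ldots,j_k)$, define
\[\C_{\mathbf j}(W;z)=\sum_{r\ge0}\frac{z^r}{r!}\sum\frac1{h_{t_1}\cdots h_{t_r}}.\]
The inner sum is over multichains $1=x_0\le x_1\le\cdots\le x_k$ in the absolute order on $W$ with $\ell(x_i)-\ell(x_{i-1})=j_i$, together with reflections such that $x_kt_1\cdots t_r=c$.
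The multichain need not lie below $c$.

\begin{cor}\label{chains}
If $(W,S)$ is irreducible and $\mathbf j$ sums to $n-1$, then
\[\C_{\mathbf j}(W;z)=\sinh(z/2)\sum_{s\in S}\C_{\mathbf j}(W_{\br s};z).\]
\end{cor}
\begin{proof}
Let $m(w)$ be the number of these multichains that end at $w$.
They all lie in $W_w$, so $m(w)$ is the same in every parabolic subgroup containing $w$.
A Coxeter group of rank $n$ has $\rho=n/2$, and averaging over Coxeter elements gives
\[\C_{\mathbf j}(W;z)=\frac1{|W|}\sum_{w\in W}F(w),\qquad\text{where }F(w)=m(w)\,e^{nz/2}\,\Gamma_W(w;z).\]
By Theorem~\ref{restriction}, the average of $F$ over $W_{\br s}$ is $2\sinh(z/2)\,\C_{\mathbf j}(W_{\br s};z)$.
An element with $m(w)\ne0$ has a one-dimensional fixed space, so it fixes exactly two vertices of the Coxeter complex.
The vertices are the cosets of the groups $W_{\br s}$.
By Frobenius reciprocity, the averages of $F$ over these groups add up to twice its average over $W$.
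\end{proof}

The coefficient of $z$ on the left is $\C_{(\mathbf j,1)}(W)/h$, and on the right it is $\frac12\sum_s\C_{\mathbf j}(W_{\br s})$.
This is~\eqref{reading}.

\subsection*{One arbitrary factor}
The next formula settles the problem of~\cite{LM} uniformly when all factors but one are reflections.
For a flat $X$ of the reflection arrangement, let $W_X$ be its pointwise stabilizer, and let $p_X(y)$ be the characteristic polynomial of the restriction of the arrangement to $X$.

\begin{cor}\label{fixed}
If $W$ is irreducible and well-generated, then
\[\sum_{r\ge0}\frac{z^r}{r!}\sum_{c=wt_1\cdots t_r}y^{\dim V^w}
=\frac{e^{|T|z}}{|W|}\sum_X|W_X|\,p_X(y)\,(1-e^{-hz})^{\dim X},\]
where $w$ ranges over $W$ and the $t_i$ over $T$.
\end{cor}
\begin{proof}
The left side is $e^{|T|z}|W|^{-1}\sum_wy^{\dim V^w}\Gamma_W(w;hz)$.
Substitute $y^{\dim V^w}=\sum_{X\subseteq V^w}p_X(y)$ and apply Theorem~\ref{restriction} to each $W_X$.
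By~\eqref{characters}, the average of $\Gamma_{W_X}$ over $W_X$ is $1$.
\end{proof}

The coefficient of $y^n$ is the Chapuy--Stump formula.

\subsection*{One parabolic Coxeter factor}
Let $(W,S)$ be a finite irreducible Coxeter system, and let $J\subseteq S$ generate $W_J$.
Let $H_r(J)$ be the number of factorizations $c=ut_1\cdots t_r$ in which the $t_i$ are reflections and $u$ is conjugate to a Coxeter element of $W_J$.
In the symmetric group these are, up to normalization, the one-part double Hurwitz numbers, which were computed by Goulden, Jackson and Vakil~\cite{GJV}.

\begin{cor}\label{double}
With $N_W(W_J)$ denoting the normalizer of $W_J$,
\[\sum_{r\ge0}H_r(J)\frac{z^r}{r!}=\frac{\bigl(2\sinh\frac{hz}2\bigr)^{n-|J|}}{[N_W(W_J):W_J]}\ \sum_{K\subseteq J}\frac{h(W_K)}{h(W_J)}\Bigl(2\sinh\frac{hz}4\Bigr)^{2|J\setminus K|}.\]
\end{cor}
\begin{proof}
Let $c_J$ be a Coxeter element of $W_J$, and put $\gamma^J_z=e^{|J|z/2}\,\Gamma_{W_J}(\,\cdot\,;z)$ for real $z$.
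By~\eqref{characters}, $\br{\gamma^J_z,\gamma^J_{z'}}=\gamma^J_{z+z'}(c_J)$, and $\gamma^J_0(c_J)=h(W_J)$.
By parity, $\gamma^J_z=(-1)^{|J|}\operatorname{sgn}\cdot\gamma^J_{-z}$.
We now use Solomon's identity~\cite{Solomon}
\[\operatorname{sgn}=\sum_{K\subseteq J}(-1)^{|K|}\operatorname{Ind}_{W_K}^{W_J}1.\]
With Frobenius reciprocity and Theorem~\ref{restriction}, it gives
\[\gamma^J_{2z}(c_J)=\sum_{K\subseteq J}(-1)^{|J\setminus K|}\br{\gamma^J_z,\gamma^J_{-z}}_{W_K}
=\sum_{K\subseteq J}\Bigl(2\sinh\frac z2\Bigr)^{2|J\setminus K|}h(W_K).\]
The class of $c_J$ in $W$ has $[W:N_W(W_J)]\,|W_J|/h(W_J)$ elements, and the required series is this number times $\gamma^S_{hz}(c_J)/|W|$.
By Theorem~\ref{restriction}, $\gamma^S_{hz}(c_J)=(2\sinh\frac{hz}2)^{n-|J|}\gamma^J_{hz}(c_J)$.
\end{proof}

\section{Solving the recursion}\label{solving}
We close by describing where the recursion ends.
For nonempty $B\subseteq[k]$, define functions $K_B$ inductively by
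\begin{equation}\label{cumulants}
N_B=\sum_{\{B_1,\ldots,B_m\}}K_{B_1}*\cdots*K_{B_m},
\end{equation}
where the sum is over the set partitions of $B$.
The number $K_B(u)$ is computed entirely within $W_u$.

\begin{cor}\label{bound}
If $\ell(u)>1+\sum_{i\in B}(j_i-1)$, then $K_B(u)=0$.
\end{cor}
\begin{proof}
We may take $B=[k]$ and argue by induction on $k$.
Adjoin commuting variables $y_i$ with $y_i^2=0$, and write $y^B=\prod_{i\in B}y_i$.
Put $\mathbf N=\sum N_By^B$ and $\mathbf K=\sum K_By^B$, so that~\eqref{cumulants} says $\mathbf N=\exp\mathbf K$.
Give the term indexed by $B$ and $u$ the degree $|B|-\delta_B(u)$.
This is a grading, and we must show that $\mathbf K$ has degree at most $1$.
Let a bar denote the automorphism that negates odd degrees.
Writing $\mathbf N=\mathbf N_0+y_k\mathbf N_1$ and $\mathbf K=\mathbf K_0+y_k\mathbf K_1$, we have
\[\mathbf N_1*\overline{\mathbf N}_0=\mathbf K_1*\exp(\mathbf K_0+\overline{\mathbf K}_0).\]
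Multiply by $y_k$ and take the terms in $y^{[k]}$.
By~\eqref{symmetric} with $A=[k-1]$, the left side has degree at most $1$.
By induction, $\mathbf K_0+\overline{\mathbf K}_0$ has degree at most $0$, and so every term on the right other than $K_{[k]}y^{[k]}$ has degree at most $1$.
The same therefore holds for $K_{[k]}y^{[k]}$.
\end{proof}

Reflection factors do not affect the bound in Corollary~\ref{bound}.
Suppose that no class is trivial, and evaluate~\eqref{cumulants} at $c$.
The result expresses $N_{[k]}(c)$, in any genus, as a weighted count of chains in $L_W$.
The weights come from parabolic subgroups of rank at most $1+\sum_i(j_i-1)$, however large $W$ is and however many reflection factors there are.

\end{document}
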